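\documentstyle[aps]{revtex}

\begin{document}

\title{Hidden relaxation peaks in the dielectric loss of glass-forming ethanol: The exact detection limit}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Whether a wing or shoulder in the dielectric loss hides a separate process is usually judged from fits with assumed line shapes. We determine the precision that is necessary and sufficient to establish an additional peak in the distribution of relaxation times without such assumptions. If the peak lies at a small distance $w$ in $\ln\tau$ from the adjacent valley, the critical relative error is asymptotically $Cw\exp(-\pi^2/w)$, with an explicit constant $C$. We also derive a four-frequency test that proves the presence of a peak in a given range of relaxation times. For ethanol, the published fit at 96~K is shown to have only one peak, although it is the sum of two functions. Between 130 and 140~K, every spectrum within a stated tolerance of the published fit, of order one percent, has a peak between the two long-known processes.
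\end{abstract}

\pacs{PACS numbers: 77.22.Gm, 64.70.Pf, 02.30.Zz}

\section{INTRODUCTION}

Much of our knowledge of molecular motion in supercooled liquids rests on the decomposition of broadband dielectric spectra into relaxation processes. The most disputed case is the excess wing on the high-frequency flank of the main loss peak. It has been regarded as part of a universal line shape \cite{Dixon}, as a submerged secondary relaxation \cite{Schneider}, and as the early stage of a facilitated structural relaxation \cite{Guiselin}; see \cite{Shape} for a review.

For ethanol, Brand {\it et al.} \cite{Brand} found a shoulder in the loss at $T\geq126$~K. They fitted their spectra with the sum of a Cole-Davidson (CD) and a Cole-Cole (CC) function and attributed the low-temperature wing to a third process, located between the two known ones. We keep their labels $\alpha$, $\beta$, and $\gamma$, in order of increasing frequency. Today the first two are usually identified with the Debye process and the structural relaxation \cite{Review,Chua}. The number of processes in monohydroxy alcohols is still debated, a further intermediate one having been inferred from fits \cite{Cheng}.

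A sum of two fit functions does not prove that there are two groups of relaxation times. A property independent of any parameterization is the number of peaks in the distribution of relaxation times. Data with errors can bound such a number only from below \cite{Donoho}, and several tools for this purpose exist. Derivative spectra sharpen overlapping peaks \cite{Wubben}, and kernels of this type cannot create peaks \cite{Karlin}. The eigenvalue theory of Laplace inversion estimates the resolution \cite{Pike}, but does not say when a peak is proved to exist. Statistical tests of monotonicity in deconvolution are available \cite{Meister,SMD}; the multiscale theory of \cite{SMD} treats moderately ill-posed problems, which excludes the Debye kernel. Positivity has been used to check and reconstruct relaxation spectra \cite{Grabovsky,Zhang} and to obtain certified numerical bounds on smeared spectral functions \cite{Convex}. To our knowledge, none of these works determines the precision at which an emerging peak becomes provable.

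In the present work we determine this precision, including its prefactor. We construct both a test that attains the limit and a distribution with one peak fewer that defeats every test beyond it. We then show which part of the conclusion of \cite{Brand} can be freed from assumed line shapes and which part cannot. No new measurements are reported, and all statements on ethanol refer to the published fit parameters.

\section{THEORETICAL DETAILS}

With $x=\ln\omega$ and $u=-\ln\tau$, a relaxational permittivity has the form
\begin{equation}
\varepsilon^*(x)=\varepsilon'-i\varepsilon''=\varepsilon_\infty+\int\frac{G(du)}{1+ie^{x-u}},
\label{drt}
\end{equation}
where $G$ is a finite positive measure. Its density is denoted by $g$. We say that $G$ has {\it at most $n$ peaks} if points $t_1\leq\dots\leq t_{2n-1}$ divide the axis into intervals on which $g$ is alternately nondecreasing and nonincreasing, starting with nondecreasing. Delta functions are allowed at $t_1,t_3,\dots$.

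We need two tools. The first expresses averages over $G$ through the data. Let $F$ be real on the real axis and analytic, with Gaussian decay, in a strip wider than $|{\rm Im}\,z|\leq\pi/2$. Integrate $F'(z)/(e^{z-u}-1)$ along the lines ${\rm Im}\,z=\pm\pi/2$. The only pole is $z=u$, and on the two lines $-1/(e^{z-u}-1)$ is the kernel of Eq.~(\ref{drt}) or its conjugate. Hence
\begin{equation}
\int F'\,dG=\frac1\pi\,{\rm Im}\int F'(x+i\pi/2)\,\overline{\varepsilon^*(x)}\,dx .
\label{test}
\end{equation}
The constant $\varepsilon_\infty$ drops out because $F'$ integrates to zero.

The second tool is a version, for the strip $0<{\rm Im}\,z<\pi/2$, of Szeg\H{o}'s construction of an analytic function from its boundary modulus \cite{Szego}. For positive functions $\psi$ and $V$, assigned to the lower and upper edge, define
\begin{equation}
\Lambda[\psi,V]={\rm P}\!\int\ln\frac{\psi(u)}{\psi(0)}\,\frac{du}{\sinh^2u}+\int\ln\frac{V(x)}{\psi(0)}\,\frac{dx}{\cosh^2x},
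\end{equation}
where P is the principal value at $0$. Let $B$ be analytic in the strip and at $0$, with at most polynomial growth and at most finitely many logarithmic singularities on the edges. Integrate $[B(z)-B(0)]/\sinh^2z$ around the strip, passing above $0$. The real part gives
\begin{equation}
\Lambda\left[|e^{B(u)}|,|e^{B(x+i\pi/2)}|\right]=-\pi\,{\rm Im}\,B'(0).
\label{ident}
\end{equation}
Note that $\Lambda$ is additive under products. By Eq.~(\ref{ident}) with $B=\ln q$, it is unchanged if both arguments are multiplied by the same power of $|q|$, where $q$ is a real polynomial with real nonzero roots.

{\it Lemma.} Let $V$ be continuous, and let $V$ and the functions $\psi_w$ be bounded below by $ce^{-c'|u|}$ with $c>0$. Suppose that, as $w\to0$, $\psi_w\to\psi_0$ in $C^2$ near $0$ and locally uniformly outside a finite set, off which $\psi_0$ is continuous. Let $\Lambda=\Lambda[\psi_0,V]$ be finite and $\eta>0$. Then for small $w$ there are entire functions $B_w$ such that

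(i) $B_w(\pm w/2)$ is real;

(ii) $|e^{B_w(u)}|\leq\psi_w(u)$ for $|u|\geq w/2$, and $|e^{B_w(u)}|\geq\psi_w(u)$ for $|u|\leq w/2$;

(iii) $|e^{B_w(x+i\pi/2)}|\leq e^{\eta-\Lambda/2}V(x)$ for all $x$;

(iv) $B_w(0)$ is bounded, and $B_w'(z)+2z$ is bounded in each horizontal strip, uniformly in $w$.

{\it Proof.} Choose smooth real functions $b_0$ and $b_1$ which, outside a bounded interval, equal ${\rm Re}(-z^2)$ on the lower and upper edge, respectively. We require that $b_0$ have the value and slope of $\ln\psi_0$ at $0$, that $\Lambda[e^{b_0},e^{b_1}]>\Lambda-\eta$, and that for some $\kappa,u_1>0$ and all small $w$
\begin{eqnarray}
(\ln\psi_w-b_0)''&\geq&\kappa\qquad\qquad\quad\ \ (|u|\leq u_1),\nonumber\\
\ln\psi_w-b_0&\geq&\kappa(1+|u|)\qquad(|u|\geq u_1),\label{slack}\\
\ln V-b_1&\geq&\kappa(1+|x|).\nonumber
\end{eqnarray}
To achieve this, take for $b_0$ near $0$ the quadratic Taylor polynomial of $\ln\psi_0$ with slightly lowered curvature. Elsewhere approximate $\ln\psi_0$ and $\ln V$ from below on a long interval, keeping $b_0<\ln c-c'|u|-1$ in small neighborhoods of the exceptional points. These neighborhoods and the tails change $\Lambda$ arbitrarily little, since its integrals converge.

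Let $\hat c_0$ and $\hat c_1$ be the Fourier transforms of the compactly supported functions $b_j-{\rm Re}(-z^2)$. For $\sigma>0$,
\[
U(u,y)=\int\frac{d\xi}{2\pi}\,e^{i\xi u-\sigma\xi^2}\,\frac{\hat c_0\sinh\xi(\pi/2-y)+\hat c_1\sinh\xi y}{\sinh(\xi\pi/2)}
\]
is harmonic in the plane, with bounded gradient in each horizontal strip. Thus there is an entire $B$ with ${\rm Re}\,B={\rm Re}(-z^2)+U$. As $\sigma\to0$, the differences between its real parts on the edges and $b_0$, $b_1$ vanish uniformly, with two derivatives. For small $\sigma$, Eq.~(\ref{ident}) therefore gives $-\pi\,{\rm Im}\,B'(0)>\Lambda-\eta$.

Add to $B$ the affine function that makes $B_w(\pm w/2)=\ln\psi_w(\pm w/2)$. Then (i) and (iv) hold. The real parts of its two coefficients are as small as we wish for small $\sigma$ and $w$. By Eq.~(\ref{slack}), $\ln\psi_w-{\rm Re}\,B_w$ is then positive for $|u|\geq u_1$ and convex for $|u|\leq u_1$, with zeros at $\pm w/2$. This proves (ii). The imaginary part of the added slope tends to $-{\rm Im}\,B'(0)$. It changes the real part on the upper edge by less than $-(\Lambda-\eta)/2+o(1)$, which proves (iii). $\Box$

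We write $B_w=A+i\theta$, where $A$ and $\theta$ are entire and real on the real axis. Then $\theta(\pm w/2)=0$, $\theta'$ is bounded in horizontal strips, and $e^A$ has Gaussian decay there. We also use
\[
K=2\pi/w,\qquad s_w(z)=\sinh(z-w/2)\sinh(z+w/2),
\]
so that $s_w(x+i\pi/2)=-\cosh^2x-\sinh^2(w/2)$.

\section{RESULTS AND DISCUSSION}

\subsection{The spectra}

A shoulder alone does not imply a second peak. A density equal to one for rates $1/\tau$ between $\lambda_1$ and $\lambda_2$ has the loss
\begin{equation}
\ell(\omega)=\arctan(\lambda_2/\omega)-\arctan(\lambda_1/\omega).
\label{box}
\end{equation}
Add a small multiple of this density to a Debye process of rate $\lambda_1$. The distribution has one peak. Yet for large $\lambda_2/\lambda_1$ the loss falls, levels off, and bends down again at $\lambda_2$.

The fit function of \cite{Brand} need not have two peaks either. Put $\beta=\beta_{CD}$, $a=1-\alpha_{CC}$, $r=\Delta\varepsilon_\beta/\Delta\varepsilon_\alpha$, $R=\tau_{CD}/\tau_\beta>1$, $v=\ln(\tau/\tau_\beta)$, and $X=Re^{-v}$. For $\beta<1$ the density is \cite{Boettcher}
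\begin{equation}
\frac{g}{\Delta\varepsilon_\alpha}=\frac{\sin\pi\beta}{\pi(X-1)^\beta}+\frac{r\sin\pi a}{2\pi(\cosh av+c_a)},\qquad c_a=\cos\pi a,
\label{cdcc}
\end{equation}
where the first term is absent for $X<1$. We claim that for $a\leq3/4$ there is a threshold $r_c$ such that $g$ has one peak for $r\leq r_c$ and two for $r>r_c$, and that
\begin{equation}
r_c\geq\frac{2e\beta^2(1+c_a)^2\sin\pi\beta}{a^2\sin\pi a}\,R^{-\beta}.
\label{rc}
\end{equation}

Indeed, the slopes of the two terms compete only for $0<v<\ln R$. There $dg/du>0$ exactly when $r>\rho(v)$, with
\[
\rho=\frac{2\beta\sin\pi\beta}{a\sin\pi a}\,\frac{X}{(X-1)^{1+\beta}}\,\frac{(\cosh av+c_a)^2}{\sinh av}.
\]
This function diverges at both ends of the interval, and
\[
(\ln\rho)''=\frac{(1+\beta)X}{(X-1)^2}+\frac{a^2}{\sinh^2av}+\frac{2a^2(1+c_a\cosh av)}{(\cosh av+c_a)^2}.
\]
For $c_a\geq0$ this is positive. For $c_a<0$ consider a stationary point of $\rho$. The factor containing $X$ increases with $v$, so the last factor must decrease there. This means $2\sinh^2av<\cosh av\,(\cosh av+c_a)$, whence $\cosh av<\sqrt2$. As $c_a\geq-1/\sqrt2$, again $(\ln\rho)''>0$. Thus $\rho$ has a single stationary point, a nondegenerate minimum, whose value is $r_c$. Equation~(\ref{rc}) follows from $X(X-1)^{-1-\beta}\geq R^{-\beta}e^{\beta v}\geq R^{-\beta}e\beta v$ and
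\[
\frac{(\cosh av+c_a)^2}{(1+c_a)^2}\geq\frac{(\cosh av+1)^2}{4}\geq\cosh av\geq\frac{\sinh av}{av}.
\]

For ethanol below 170~K, Ref.~\cite{Brand} gives, in seconds and with $T$ in kelvin,
\begin{equation}
\tau_\alpha=5.3\times10^{-11}e^{638.4/(T-76)},\quad
\tau_\beta=2.0\times10^{-13}e^{616.2/(T-78)},\quad
\tau_\gamma=2.4\times10^{-15}e^{1150/T},
\label{times}
\end{equation}
where $\tau_\alpha=\beta\tau_{CD}$. At 96~K, $\beta=0.76$ and $R\approx34.5$. With the low-temperature value $\alpha_{CC}=0.7$, Eq.~(\ref{rc}) yields $r_c\geq74R^{-0.76}\approx5$. The weak process would have to be five times stronger than the main one to form a peak. For $\alpha_{CC}=0.6$ the bound is still $1.6$. The conclusion also tolerates a large error in the extrapolated $\tau_\beta$: for $\alpha_{CC}=0.7$ and $r\leq0.2$ it holds up to $R=2000$.

Hence the fit that describes the excess wing at 96~K is itself single-peaked. To the extent that it reproduces the data, no analysis of that spectrum can prove a separate $\beta$-peak. Above 130~K, where $\beta=1$ \cite{Brand}, the fit has two peaks for every $r>0$. In between, a second peak is born.

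\subsection{The detection limit}

Consider, quite generally, the birth of an $n$th peak on a falling flank. Let $g_w$ be a family of densities with a new valley at $u=-w/2$ and a new peak at $u=w/2$. This fixes the origin of $u$ and $x$. Let the other peaks and valleys lie at $m_1<\dots<m_{2n-3}$, which depend continuously on $w\geq0$. Put $q_w(u)=\prod_j(u-m_j)$, with $q_0(0)>0$, and $f_w=-g_w'$. We assume:

(a) $f_w$ is continuous off the $m_j$ and has the sign of $q_ws_w$.

(b) As $w\to0$, $g_w\to g_0$ in $L^1$ and, near $0$, in $C^5$. Away from the $m_j$, $f_w\to f_0$ locally uniformly.

(c) For some $c,c'>0$, $g_w\geq ce^{-c'|u|}$ and $ce^{-c'|u|}|q_w|\leq|f_w/s_w|\leq c^{-1}e^{c'|u|}q_w^{-2}$.

In particular, $\varphi=-g_0'''(0)/2$ is positive. The conditions admit smooth peaks as well as the singular CD edge. By Sec.~III\,A, the distributions (\ref{cdcc}) satisfy them with $n=2$ as $r$ decreases to $r_c$.

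Let $\varepsilon^*_w$ be the spectrum of $g_w$, with fixed $\varepsilon_\infty>0$, and define
\begin{equation}
\delta_c(w)=\inf\,\sup_x\frac{|\tilde\varepsilon^*(x)-\varepsilon_w^*(x)|}{|\varepsilon_w^*(x)|}.
\end{equation}
The infimum runs over all spectra (\ref{drt}) with at most $n-1$ peaks. No regularity is required of these competitors. If $\varepsilon^*_w$ is reported with relative error bars smaller than $\delta_c$, every compatible distribution has at least $n$ peaks. If the error bars are larger, some distribution with fewer peaks fits.

Our main result is that, as $w\to0$,
\begin{equation}
\delta_c(w)=[1+o(1)]\,C\,w\,e^{-\pi^2/w},
\label{main}
\end{equation}
where, with $W=|\varepsilon_0^*|$,
\begin{equation}
\ln\frac C\varphi=-\frac12\,{\rm P}\!\int\ln\frac{|g_0'(u)|}{\varphi\sinh^2u}\,\frac{du}{\sinh^2u}-\frac12\int\ln\frac{W(x)}{\cosh^2x}\,\frac{dx}{\cosh^2x}.
\label{const}
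\end{equation}
Equivalently, $\ln C=-\frac12\Lambda[\,|f_0|/\sinh^2u,\,W/\cosh^2x\,]$. We prove the two inequalities in turn. Throughout, $W$ lies between positive constants, and $|\varepsilon_w^*|/W\to1$ uniformly.

{\it Upper bound.} We replace part of $g_w$ by a staircase, one tread of which spans the interval between the new valley and peak. Apply the Lemma to
\[
\psi_w=\frac{f_w}{q_ws_w},\qquad V=\frac{W(x)}{|q_0(x+i\pi/2)|\cosh^2x},
\]
for which $e^{-\Lambda/2}=C$. Put $f_A=q_ws_we^A$ and $\Phi=Kz+\theta$. For small $w$, $\Phi$ increases along the real axis, and $\Phi(\pm w/2)=\pm\pi$. Let $u_k$ be the points where $\Phi$ is an odd multiple of $\pi$, and define
\[
\mu=\sum_k\frac{2\pi f_A(u_k)}{\Phi'(u_k)}\,\delta_{u_k}-f_A\,du .
\]
Set $\tilde g(u)=g_w(u)+\int_u^\infty d\mu$ for $u>m_1$ and $\tilde g(u)=g_w(u)-\int_{-\infty}^ud\mu$ for $u<m_1$.

By (ii), $f_w-f_A$ has the sign of $q_w$ or vanishes, also for $|u|<w/2$. The same is true of the weights $f_A(u_k)$, because no $u_k$ lies inside that interval. Hence $\tilde g$ changes direction only at the $m_j$. In the variable $\Phi$, the difference $\tilde g-g_w$ is the error of a Riemann sum for $f_A/\Phi'$, a function of total variation $O(w)$. Thus $\tilde g$ remains positive near the valleys. It tends to zero at $\pm\infty$, so it is nonnegative everywhere. It is also integrable, and it has at most $n-1$ peaks.

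Partial integration gives
\[
\tilde\varepsilon^*(x)-\varepsilon_w^*(x)=\int L_x\,d\mu,\qquad L_x(z)=\ln\frac{e^z+ie^x}{e^{m_1}+ie^x}.
\]
We evaluate this by the contour method used for the trapezoidal rule \cite{Trefethen}. In $|{\rm Im}\,z|\leq\pi$ we have ${\rm Im}\,\Phi=[K+O(1)]\,{\rm Im}\,z$, so the $u_k$ are the only zeros of $1+e^{i\Phi}$. The residue theorem, applied to $f_AL_x/(1+e^{i\Phi})$, yields
\[
\int L_x\,d\mu=\sum_\pm\int_{{\rm Im}\,z=\pm\pi/4}N_\pm L_x\,dz,\qquad N_\pm=-\frac{f_Ae^{\pm i\Phi}}{1+e^{\pm i\Phi}} .
\]
Move the lines to ${\rm Im}\,z=\pm\pi$. There $|L_x|\leq|z-m_1|+{\rm const}$, so they contribute $O(e^{-2\pi^2/w})$ uniformly in $x$. The only obstacle is the cut of $L_x$ running down from $x-i\pi/2$, across which $L_x$ jumps by $2\pi i$. Its contribution has modulus at most $2\pi\int_{\pi/2}^{\pi}|N_+(x+iy)|\,dy$.

On this segment $f_Ae^{i\Phi}=q_ws_we^{B_w}e^{iKz}$. The factor $|s_w|$ is largest at $y=\pi/2$, and $\ln|q_we^{B_w}|$ has a bounded $y$-derivative by (iv). Property (iii) therefore gives, uniformly in $x$,
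\[
|N_+(x+iy)|\leq[1+o(1)]\,e^\eta CW(x)\,e^{-\pi^2/w}\,e^{-[K-O(1)](y-\pi/2)} .
\]
Integration and $2\pi/K=w$ lead to $\delta_c\leq[1+o(1)]e^\eta Cwe^{-\pi^2/w}$.

{\it Lower bound.} Take any sequence $w\to0$ and competitors $\tilde G$ with at most $n-1$ peaks and relative errors $\delta$. By the upper bound we may assume $\delta\to0$. The total strengths of the $\tilde G$ are then bounded. By Eq.~(\ref{test}), $\int F'd\tilde G\to\int F'g_0\,du$ for every Gaussian $F$. These derivatives span a dense set of continuous functions vanishing at infinity, so $\tilde G$ converges vaguely to $g_0\,du$.

Let $t_1,\dots,t_{2n-3}$ be the turning points of $\tilde G$. Along a subsequence on which they converge in $[-\infty,\infty]$, $g_0$ must be monotone between their limits. Since $g_0$ changes direction at all $2n-3$ points $m_j$, it follows that $t_j\to m_j$. Thus $\tilde q=\prod_j(u-t_j)$ tends to $q_0$.

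Now apply the Lemma to
\[
\psi_w=\frac{|s_w|}{|\tilde q|\,q_w^2\,|f_w|},\qquad V=\frac{\cosh^2x}{|q_0(x+i\pi/2)|^3\,W(x)},
\]
for which $e^{-\Lambda/2}=1/C$. This time put $\Phi=Kz-\theta$, and define
\begin{equation}
F=\tilde q\,q_w^2\,e^A\,\frac{1+\cos\Phi}{s_w^2}.
\end{equation}
The last factor is a deformation of Bohman's kernel \cite{Bohman}. The double zeros at $\pm w/2$ cancel, so $F$ is admissible in Eq.~(\ref{test}).

The function $F$ has the sign of $\tilde q$, which is that of $-d\tilde g$. It vanishes at the $t_j$, and $F'\geq0$ at $t_1,t_3,\dots$. Partial integration between the $t_j$ therefore gives
\begin{equation}
\int F'\,d\tilde G\geq0 .
\label{pos}
\end{equation}
No boundary terms arise, because a monotone integrable density is $o(1/|u-t_j|)$.

For the true density, $|Ff_w|=(e^A/\psi_w)(1+\cos\Phi)/|s_w|$, and $Ff_w\leq0$ for $|u|<w/2$. By (ii), $Ff_w\leq(1+\cos\Phi)/s_w$ both inside and outside this interval. Consequently
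\begin{equation}
\int F'g_w\,du=\int Ff_w\,du\leq{\rm Re}\int\frac{1+e^{i\Phi}}{s_w}\,du=-2+o(1).
\label{neg}
\end{equation}
In the last step the integrand has no poles at $\pm w/2$, and the path was shifted to ${\rm Im}\,z=\pi/2$. There $e^{i\Phi}\to0$ and $s_w\to-\cosh^2x$.

On the same line, the leading part of $F'$ comes from differentiating $e^{-iKz}$ in $\frac12\tilde qq_w^2e^{B_w}e^{-iKz}/s_w^2$. All other terms are $O(e^{\pi^2/w-x^2/2})$ and lack the factor $K$. By (iii),
\[
\int|F'(x+i\pi/2)|\,W\,dx\leq[1+o(1)]\,\frac{Ke^{\eta+\pi^2/w}}{2C}\int\frac{dx}{\cosh^2x}.
\]
Subtracting Eq.~(\ref{neg}) from Eq.~(\ref{pos}) and using Eq.~(\ref{test}), we obtain
\[
2-o(1)\leq[1+o(1)]\,\delta\,\frac{2e^{\eta+\pi^2/w}}{Cw}.
\]
Since $\eta$ is arbitrary in both bounds, Eq.~(\ref{main}) follows. $\Box$

The factor $we^{-\pi^2/w}$ is universal: line shapes and other processes enter only through $C$. In the eigenvalue theory \cite{Pike}, a modulation of wave number $k$ in $\ln\tau$ is damped essentially by $e^{-\pi k/2}$. A sinusoid with valley-to-peak distance $w$ would thus suggest a precision $e^{-\pi^2/2w}$. The exponential factor actually required is the square of this. To remove a peak, a competitor only needs to bridge it with a step of length $w$.

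For the distributions (\ref{cdcc}), $\ln(r/r_c)\sim(\ln\rho)''w^2/8$, with the derivative taken at the minimum. As the error $\delta$ tends to zero, the weakest provable process therefore obeys
\begin{equation}
\ln(r/r_c)\sim\frac{\pi^4(\ln\rho)''}{8\ln^2\delta}.
\end{equation}
If $r/r_c$ crosses one with nonzero slope at a temperature $T^*$, the peak can be followed on cooling only down to $T-T^*\propto1/\ln^2\delta$.

\subsection{Relaxation times}

The optimal test is asymptotic and uses all frequencies. To identify a {\it third} process, one also needs to locate its peak. The following exact test does so from four loss values. It adapts the sign-change argument of total positivity \cite{Karlin}; differences of $\omega\varepsilon''$ were used in \cite{Zhang} to check positivity.

Choose rates $\lambda_1<\lambda_2$ and frequencies $\omega_1<\dots<\omega_4$. With $\ell$ from Eq.~(\ref{box}), form
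\begin{equation}
h_j=\frac{\omega_{j+1}\varepsilon''(\omega_{j+1})-\omega_j\varepsilon''(\omega_j)}{\omega_{j+1}\ell(\omega_{j+1})-\omega_j\ell(\omega_j)},\qquad j=1,2,3 .
\end{equation}
{\it If $h_2>h_1$ and $h_2>h_3$, then $G$ has a peak with $\lambda_1<1/\tau<\lambda_2$, whatever its form outside this window.} Precisely, $G$ cannot have a density in the window that is first nonincreasing and then nondecreasing, where either part may be empty.

Suppose it had. Choose $h$ with $\max(h_1,h_3)<h<h_2$, and subtract from $G$ the density $h$ on the window. Write $\zeta=1/\tau^2$. The resulting signed measure $H$ is negative on one interval $\zeta_-<\zeta<\zeta_+$, possibly empty, with $\zeta_->0$, and nonnegative elsewhere. Put
\[
Q=\prod_{j=1}^4(\zeta+\omega_j^2),\qquad p_j=\frac{Q}{(\zeta+\omega_j^2)(\zeta+\omega_{j+1}^2)} .
\]
By Eq.~(\ref{drt}), $M_j=\int\zeta^{3/2}p_jQ^{-1}dH$ has the sign of $h_j-h$. So $M_1<0$, $M_2>0$, and $M_3<0$.

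The $p_j$ are a basis of the quadratic polynomials. Expand $(\zeta-\zeta_-)(\zeta-\zeta_+)=\sum_je_jp_j$. Setting $\zeta=-\omega_1^2$ gives $e_1>0$, and $\zeta=-\omega_4^2$ gives $e_3>0$. Setting $\zeta=\zeta_-$ then gives $e_2<0$. Hence $\sum_je_jM_j<0$. But this sum equals $\int\zeta^{3/2}(\zeta-\zeta_-)(\zeta-\zeta_+)Q^{-1}dH\geq0$, a contradiction. $\Box$

We apply the test to ethanol at $130~{\rm K}<T\leq140$~K, where the main process is of Debye type. Equation~(\ref{times}) gives $R>250$ and $\tau_\beta/\tau_\gamma>450$. Take
\[
\omega_j\tau_\beta=0.04,\ 0.16,\ 1,\ 10,\qquad\lambda_1\tau_\beta=1/50,\qquad\lambda_2\tau_\beta=50 .
\]
The four frequencies lie below 400~MHz, within the range measured in \cite{Brand}. The window excludes $\tau_\alpha$ and $\tau_\gamma$ by factors of at least 5 and 9. In units of $1/\tau_\beta$, the denominators of the $h_j$ are $d_1=0.18666$, $d_2=1.29988$, and $d_3=12.183$.

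For the fit function, $\omega\tau_\beta\varepsilon''/\Delta\varepsilon_\beta$ is the sum of the CC term
\[
y=\frac{\omega\tau_\beta\sin(\pi a/2)}{(\omega\tau_\beta)^a+(\omega\tau_\beta)^{-a}+2\cos(\pi a/2)}
\]
and the Debye term $(rR)^{-1}(\omega\tau_\alpha)^2/[1+(\omega\tau_\alpha)^2]$. The latter increases with $\omega$ and is less than $D=1/(250r)$. Since $\omega_1\tau_\alpha>10$, it varies by less than $D/101$ over the four frequencies. If the true loss differs from the fit by at most a fraction $\delta$ at each of them, the test therefore succeeds whenever
\begin{equation}
\frac{y_{j+1}-y_j+D/101+\delta(y_j+y_{j+1}+2D)}{d_j}<\frac{y_3-y_2-\delta(y_2+y_3+2D)}{d_2}
\label{tol}
\end{equation}
for $j=1$ and $j=3$.

\begin{table}
\caption{Values of the CC term at the four frequencies, and tolerances $\delta$ that satisfy Eq.~(\protect\ref{tol}).}
\begin{tabular}{c|cccc|ccc}
$\alpha_{CC}$ & $y_1$ & $y_2$ & $y_3$ & $y_4$ & $r\geq0.025$ & $r\geq0.05$ & $r\geq0.1$\\ \hline
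0.4 & 0.003937 & 0.028692 & 0.25476 & 1.4960 & 1.3\% & 2.6\% & 4.4\%\\
0.5 & 0.004276 & 0.026224 & 0.20711 & 1.4452 & 0.5\% & 1.3\% & 2.3\%\\
0.6 & 0.004261 & 0.022500 & 0.16246 & 1.2981 & 0.06\% & 0.4\% & 1.0\%
\end{tabular}
\end{table}

The strength ratio and the width at each temperature are not tabulated in \cite{Brand}, so Table~I covers a range of values. For example, let $\alpha_{CC}=0.5$ and $r\geq0.05$. Then every positive distribution whose loss agrees with the fit to 1.3\% at the four frequencies has a peak between $\tau_\beta/50$ and $50\tau_\beta$. No monotone flanks of the $\alpha$- and $\gamma$-processes, of whatever shape, can imitate this loss unless their sum itself has such a peak. Here the fit serves only as a summary of four numbers. The tolerance must cover both its residuals and the measurement error. The tolerances listed are sufficient, and we do not claim that they are optimal.

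\section{SUMMARY}

We have determined the precision that is necessary and sufficient to prove an emerging peak in the distribution of relaxation times. It is given by Eqs.~(\ref{main}) and (\ref{const}), for any number of other peaks and against arbitrary positive competitors. The result is asymptotic in $w$, and we have not estimated the rate of convergence. With a finite frequency range, the required precision can only be more demanding.

For ethanol, the evidence for the third process of \cite{Brand} separates into two regimes. Between 130 and 140~K, a peak distinct from the $\alpha$- and $\gamma$-processes follows without any line-shape assumption, provided that the published fit is accurate to the tolerances of Table~I. Checking this proviso requires the original data, which we have not analyzed. At 96~K, where only an excess wing is seen, the published fit has a single peak. This does not exclude two distinct molecular mechanisms. It shows that near the glass transition they cannot be established by counting peaks, and that evidence of another kind, such as aging \cite{Schneider} or calorimetry \cite{Chua}, is needed.

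\end{document}
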